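\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,indentfirst}
\usepackage[all]{xy}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Notation}[Proposition]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{\bf The sharp bound for abelian automorphism groups of Gorenstein minimal threefolds of large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An abelian group $G$ of birational automorphisms of a minimal threefold of general type has order at most a constant times $K^3$. We prove that $|G|\le\frac{1225}{4}K^3+\frac{3675}{2}$ for every Gorenstein minimal threefold with $K^3$ large. Y. Hu and W. Liu proved this bound on the Noether line, where it is attained. Our result answers a question asked by J.-X. Cai in 1995, and the Gorenstein case of a question of Hu and Liu. For an arbitrary minimal threefold with $p_g>0$ and $K^3$ large we prove $|G|\le 303K^3$, unless the threefold is fibred by surfaces with $K^2=1$ and $p_g=2$. For non-Gorenstein threefolds with such a fibration we obtain only $|G|\le 1000K^3+6000$.
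\end{abstract}

\blfootnote{\textbf{Mathematics Subject Classification (2020):} 14J50, 14J30, 14J29.}
\blfootnote{\textbf{Key words:} Threefolds of general type, Abelian automorphism groups, Canonical rings.}

\section{Introduction}

How large an abelian group $G$ can act on a variety of general type is a classical question. For curves of genus $g$ the answer is $4g+4$, by C. Maclachlan \cite{Mac}. For minimal surfaces, G. Xiao proved in 1990 that $|G|\le 52K^2+32$ if $K^2\ge140$ \cite{X90}. Z. Chen found the sharp bound $\frac{25}{2}K^2+100$ for genus $2$ fibrations \cite{Che}, and X. L\"u and S.-L. Tan recently extended it to all surfaces with $p_g>6$ (see \cite[Section 1.1]{HL}). In dimension three, linear bounds in $K^3$ are due to J.-X. Cai \cite{Cai}, to Xiao \cite{X95}, and to C. Hacon, J. McKernan and C. Xu \cite{HMX}, with constants that are unspecified or enormous. In 1995 Cai asked for the asymptotically best bound for smooth threefolds with nef canonical divisor \cite[Remark after Theorem 3.0]{Cai}.

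A candidate was found by Y. Hu and W. Liu. They proved in \cite[Theorem 1.1]{HL} that a minimal threefold $X$ of general type on the Noether line $K_X^3=\frac43p_g(X)-\frac{10}{3}$ satisfies
\begin{equation}\label{bounds}
|G|\le\tfrac{1225}{4}K_X^3+\tfrac{3675}{2}\ \text{ for $G$ abelian},\qquad
|G|\le\tfrac{1225}{4}K_X^3+\tfrac{3535}{2}\ \text{ for $G$ cyclic},
\end{equation}
where $G\subset\Bir(X)$. They showed that both bounds are attained for $K_X^3=16r-6$, $r\ge2$, and classified the cases of equality. They then asked whether \eqref{bounds} holds for all minimal threefolds with $p_g$ large \cite[Question 1.2]{HL}. Our main result is the following.

\begin{Theorem}\label{main}
There is a constant $c_0$ such that the bounds \eqref{bounds} hold for every Gorenstein minimal threefold $X$ of general type with $K_X^3\ge c_0$. Equality holds only for the threefolds of Hu and Liu.
\end{Theorem}

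The extremal threefolds of \cite{HL} are singular only along a curve of $E_8$ points, so they have smooth minimal models on which the group acts. Hence the answer to Cai's question is $\frac{1225}{4}K^3$. Theorem \ref{main} follows at once from \cite[Theorem 1.1]{HL} and the next statement.

\begin{Theorem}\label{structure}
There is a constant $c_0$ with the following property. Let $X$ be a minimal threefold of general type with $K_X^3\ge c_0$ which is Gorenstein or has $p_g(X)>0$. Let $G\subset\Bir(X)$ be abelian with $|G|>303K_X^3$. Then:
\begin{enumerate}
\item a birational model of $X$ has a $G$-invariant fibration over $\PP^1$ whose general fibre has $K^2=1$ and $p_g=2$, and $|G|\le1000K_X^3+6000$;
\item if $X$ is Gorenstein, it lies on the Noether line.
\end{enumerate}
\end{Theorem}

We do not settle the question of Hu and Liu for non-Gorenstein threefolds fibred as in (1), which is the only case left. The constant $c_0$ is not effective.

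The proof goes as follows. A large group yields an invariant fibration $f\colon X\to\PP^1$ whose fibre $F$ is a small fraction of $K_X$, so that $K_f=K_X+2F$ has almost the same volume as $K_X$. We then decompose the pluricanonical systems by the characters of $G$, as Xiao did in \cite{X90}, and look for a diagram
$$
\xymatrix{X\ar[r]\ar@{.>}[dr]_{(\varphi_1,\varphi_2,\varphi_3)}&X/G\ar@{.>}[d]\\ &(\PP^1)^3}
$$
in which the $\varphi_i$ are algebraically independent ratios of sections of $kK_f$. Such functions exist once $F$ is cut out by the relations of degree at most $k$ in its canonical ring, because otherwise a torus would act on $X$. B\'ezout's theorem then gives $|G|\le k^3\vol(K_f)$. We show that $k=6$ works with only two exceptions, and arrive at the following bounds.
$$
\begin{tabular}{|c|c|c|}
\hline
$(K_F^2,p_g(F))$ & $k$ & $|G|/\vol(K_f)$ is at most\\ \hline
$(1,2)$ & $10$ & $1000$\\ \hline
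$(2,3)$ & $8$ & $301$\\ \hline
any other pair with $p_g(F)>0$ & $6$ & $216$\\ \hline
\end{tabular}
$$
The second row needs a further argument, which uses the lattice of exponents in the manner of \cite[Lemma 2.6]{HL}.

\section{Notation and canonical rings}

\subsection{Notation and conventions}

We work over $\CC$. A minimal threefold is $\mathbb{Q}$-factorial and terminal with $K$ nef. The volume $\vol(X)$ of a variety is $K^{\dim X}$ on a minimal model. For divisors, $D\preceq D'$ means that $D'-D$ is $\mathbb{Q}$-linearly equivalent to an effective divisor. We pass freely to smooth models on which $G$ acts regularly. An \emph{eigensection} is a non-zero section on which $G$ acts by a character.

Let $F$ be a minimal surface of general type. We use these standard results (see \cite{BHPV,BCP}).
\begin{itemize}
\item $K^2\ge2p_g-4$, and $K^2\ge2p_g$ if $q>0$ \cite{Deb}. If $K^2\ge2$, every curve through a general point has $K$-degree at least $2$.
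\item $|2K|$ is base point free if $p_g>0$. The system $|5K|$ is birational, and so is $|3K|$ unless $(K^2,p_g)$ is $(1,2)$ or $(2,3)$.
\item In these two cases the canonical model is a hypersurface of degree $10$ in $\PP(1,1,2,5)$, respectively of degree $8$ in $\PP(1,1,1,4)$ \cite{Hor}.
\end{itemize}

Let $f\colon X\to B$ be a fibration of a smooth threefold of general type over a curve, with general fibre $F$. Put $K_f=K_X-f^*K_B$. The bundles $E_j=f_*\OO_X(jK_f)$ are nef \cite{Vie}. Riemann--Roch on $B$ therefore gives
\begin{equation}\label{fib}
\vol(K_f+aF)\ge3a\vol(F)\quad(a\ge0),\qquad
\vol(K_f)\le\vol(X)+6\vol(F)\quad\text{if }B=\PP^1 .
\end{equation}

If $M_1,\dots,M_n$ are base point free divisors on an $n$-fold and $M_i\preceq L$, then
\begin{equation}\label{bezout}
M_1\cdots M_n\le\vol(L),
\end{equation}
as one sees by comparing each $mM_i$ with the moving part of $|mL|$.

Finally, let $X$ be a minimal threefold of general type and $D$ an effective divisor numerically equivalent to $aK_X$. Let $T$ be a component of $D$ through a very general point. Since $T$ moves, $(D-T)|_T$ is pseudo-effective, and adjunction gives
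\begin{equation}\label{adj}
\vol(T)\le(1+a)^2K_X^2T.
\end{equation}

\subsection{Surfaces determined in low degree}

\begin{Notation}
Let $R=\bigoplus R_j$ be the canonical ring of $F$, and let $k\ge6$. We denote by $W_k(F)$ the affine scheme with coordinates $R_1\oplus\dots\oplus R_k$ whose equations are the multiplication table of $R$ in degrees at most $k$. It contains the image of $\operatorname{Spec}R$, a three-dimensional cone birational to $\operatorname{Spec}R$. We say that $F$ is \emph{determined in degree $k$} if this cone is an irreducible component of $W_k(F)$.
\end{Notation}

The next proof combines an argument on finite sets, of the kind used by Green and Lazarsfeld \cite{GL}, with Reider's method \cite{Rei}.

\begin{Proposition}\label{hull}
Let $F$ be a minimal surface of general type with $p_g>0$. Then $F$ is determined in degree $10$ if $(K^2,p_g)=(1,2)$, in degree $8$ if $(K^2,p_g)=(2,3)$, and in degree $6$ otherwise.
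\end{Proposition}

\begin{proof}
The first two cases are hypersurfaces. In the others, put $v=K^2$. The inequalities recalled above give $v\ge p_g+q$.

Fix $0\ne x\in R_1$. Let $c,c'\in R_2$ be general, and let $Z$ be their set of $4v$ common zeros. Dividing by powers of $x$, we regard $R_1\subset\dots\subset R_6$ as spaces of functions near $Z$. For $S\subset Z$, let $r_j(S)$ be the dimension of $R_j|_S$. The Koszul complex of $c,c'$ and the Cayley--Bacharach theorem \cite{GH} give:
\begin{itemize}
\item[(a)] $R_6\to\CC^Z$ is surjective, with kernel $cR_4+c'R_4$;
\item[(b)] $r_3(Z)=h^0(3K)-2p_g=3v+1-p_g-q$;
\item[(c)] if $S\neq Z$ then $r_5(S)=|S|$, and also $r_4(S)=|S|$ when $p_g=1$.
\end{itemize}
For the last assertion, note that $R_4|_Z\subset R_5|_Z$ have codimensions $p_g$ and $1$ in $\CC^Z$. The monodromy group of $Z$ is transitive and preserves each $r_j$. Take a maximal subset of $Z$ imposing independent conditions on $R_j$, and average its intersections with the translates of $S$. This gives
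\begin{itemize}
\item[(d)] $r_j(S)\ge|S|\,r_j(Z)/4v$.
\end{itemize}

\emph{Step 1.} Let $p\in Z$. It suffices to show that $W_6(F)$ has a three-dimensional tangent space at the point $x=1$ over $p$. A tangent vector is a linear form $\delta$ on $R_1\oplus\dots\oplus R_6$ satisfying the Leibniz rule at $p$. After subtracting a vector tangent to the cone we have $\delta(x)=\delta(c)=\delta(c')=0$, and we must prove that $\delta=0$.

Now $\delta$ is determined by its restriction to $R_6$, and by (a) it has the form $\delta(s)=\sum_{z\in Z}a_zs(z)$. Suppose $\delta\ne0$ and put $S=\{p\}\cup\{z:a_z\ne0\}$. Then $|S|\ge2$, because $\delta(1)=0$. If $s\in R_j$ and $s'\in R_{6-j}$ vanish at $p$, then $\sum_{z\ne p}a_zs(z)s'(z)=0$. Two subspaces that are orthogonal for a non-degenerate form have dimensions adding up to at most the total dimension, so
\begin{equation}\label{orth}
r_j(S)+r_{6-j}(S)\le|S|+1\qquad(j=1,2,3).
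\end{equation}

\emph{Step 2.} We have $S\ne Z$, by (b), \eqref{orth} and $v\ge p_g+q$. Let $\phi\colon F\to\Sigma$ be the bicanonical morphism onto its image. We claim that $S$ lies in one fibre of $\phi$. If $p_g=1$, then (c) and \eqref{orth} give $r_2(S)=1$, which is the claim. If $p_g\ge2$, they give $r_1(S)=1$. But $R_1$ contains a non-constant function on $\Sigma$, and two distinct points of $\phi(Z)$ form a general pair of points of $\Sigma$, so the claim follows again.

As $|3K|$ is birational, $R_3$ separates the points of $S$. Hence $|S|\ge3$ by \eqref{orth}. Call a triple $S'\subset Z$ \emph{collinear} if $r_3(S')=2$. By \eqref{orth}, the set $S$ contains a collinear triple if $|S|\le4$.

\emph{Step 3.} A collinear triple $S'\subset S$ has the Cayley--Bacharach property for $|3K|$. So there is a vector bundle
$$0\to\OO_F\to\mathcal{E}\to\mathcal{I}_{S'}(2K)\to0 .$$
If $v\ge4$, it is Bogomolov unstable. Then there is an effective divisor $D\supset S'$ with $KD<v$ and $(2K-D)D\le3$. By the Hodge index theorem, $2KD-3\le D^2<KD$. Since $KD\ge2$, we get $KD=2$ and $D^2=1$, contradicting parity. Thus $|S|\ge5$ if $v\ge4$.

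\emph{Step 4.} Suppose $p_g\ge2$, and let $d=\deg\phi\ge|S|$. We have $4v=d\deg\Sigma$ and $\deg\Sigma\ge v+\chi(\OO_F)-2$. If $v\le3$, then $q=0$, and $d\ge3$ forces $v=d=3$ and $p_g=2$. If $v\ge4$, then $d\ge5$ forces $v=d=5$ and $p_g=q=2$. In both cases $d$ is odd and $\Sigma$ is a quartic in $\PP^5$.

If $\Sigma$ is ruled by lines, a general line pulls back to a curve $C$ with $2KC=d$, which is absurd. So $\Sigma$ is the Veronese surface, and $R_2$ is the space of conics for a morphism $F\to\PP^2$. For a basis $x,x'$ of $R_1$, the sections $x^2$ and $x'^2$ are non-proportional conics whose product is the square of a conic. Hence each is the square of a linear form. Then $K$ is the pull-back of a line and $p_g\ge3$, a contradiction.

\emph{Step 5.} Suppose $p_g=1$. By (b), (d) and \eqref{orth} we have $|S|(v-q)\le2v$. So $q=1$, $v\in\{2,3\}$ and $|S|\le4$, and there is a collinear triple $S'\subset S$.

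If $v=2$, then $r_3(Z)=5$, and (d) shows that distinct collinear triples are disjoint. By transitivity they partition the eight points of $Z$, which is impossible.

Let $v=3$. For all but finitely many $\eta\in\Pic^0(F)$ we have $h^1(K+\eta)=0$, and $|K+\eta|$ consists of one curve $C_\eta=\{s_\eta=0\}$. A point of $S'$ lies on some $C_\eta$ with $\eta$ general, so $s_\eta s_{-\eta}\in R_2$ vanishes on $S'$. We may assume that $C_\eta$ contains two points of $S'$. It then contains the third, as we see from the sections $s_\eta s_\alpha s_{-\eta-\alpha}\in R_3$ with $\alpha$ general.

Since $H^1(\eta-K)=0$, the section $s_\eta$ lifts to $\mathcal{E}(\eta-K)$, a bundle with numerically trivial Chern classes. If $D$ is the divisorial zero locus of the lift, the residual zero scheme has length $D^2\ge0$. Moreover $C_\eta-D$ is effective and contains $S'$, so $KD\le1$. The Hodge index theorem and parity give $D=0$. Thus $\mathcal{E}$ is an extension of $\OO(K+\eta)$ by $\OO(K-\eta)$, and it splits because $H^1(-2\eta)=0$. Therefore $S'=C_\eta\cap C_{-\eta}$. Such finite sets sweep out at most a curve, whereas the points of $S'$ are general. This contradiction completes the proof.
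\end{proof}

\subsection{Invariant functions of low degree}

\begin{Proposition}\label{invariants}
Let $F$ be a minimal surface of general type that is determined in degree $k$.
\begin{enumerate}
\item An abelian group of automorphisms of $F$ has order at most $k^2K_F^2$.
\item Let $f\colon X\to\PP^1$ be a fibration of a smooth threefold of general type whose general fibre is determined in degree $k$. Let $G$ be an abelian group of automorphisms of $X$ that preserves $f$ and acts on $\PP^1$ by maps $t\mapsto\zeta t$. Then $|G|\le k^3\vol(K_f)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We prove (2); the proof of (1) is the same with $t$ omitted.

By averaging, the Harder--Narasimhan filtration of $E_j$ splits equivariantly. So $E_j$ is a sum of $G$-invariant line bundles $\OO(w_l)$ with $w_l\ge0$. For $j\le k$, let $e_l$ be the section of $\OO(w_l)$ with no zeros outside $\infty$. The $t^re_l$ with $0\le r\le w_l$ form a basis of eigensections of $H^0(jK_f)$. Thus the multiplication table in degrees at most $k$ reads
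\begin{equation}\label{table}
e_ae_b=\sum\gamma_{ab}^{lr}\,t^re_l,\qquad\gamma_{ab}^{lr}\in\CC,
\end{equation}
and all terms of each equation are global eigensections with the same character. Let $W$ be the scheme defined by \eqref{table} in the coordinates $t^{\pm1},e_l$. Its general fibre over the $t$-line is $W_k(f^{-1}(t))$. So the relative cone $\widehat X$ over $X$ is an irreducible component of $W$.

Let $\Lambda\subset\CC(X)^G$ be the field generated by the ratios of eigensections of equal degree $j\le k$ and equal character. Suppose that $\Lambda$ has transcendence degree less than $3$. Let $M$ be the subgroup of $\CC(\widehat X)^*/\Lambda^*$ generated by $t$ and the $e_l$. Its part $M_0$ of degree zero is infinite, since the monomials of degree zero generate $\CC(X)$. Choose a homomorphism $\nu\colon M\to\mathbb{Z}$ that is non-zero on $M_0$. The equations \eqref{table} are homogeneous for the weights $\nu(t),\nu(e_l)$. So $\CC^*$ acts on $W$, hence on its component $\widehat X$, and hence non-trivially on $\CC(X)$. This is impossible for a variety of general type.

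Therefore three of the ratios are algebraically independent. They define a map $X\dashrightarrow(\PP^1)^3$ whose degree is a positive multiple of $|G|$, and \eqref{bezout} applies.
\end{proof}

In particular, every abelian group $H$ acting faithfully on a surface $F$ of general type satisfies
\begin{equation}\label{hundred}
|H|\le100\vol(F).
\end{equation}
This bound is due to Z. Liu and P. Wang \cite[Theorem 5.2]{LW}. We have just recovered it for $p_g(F)>0$, and we need their theorem only when $p_g(X)=0$.

\begin{Remark}
For surfaces with $p_g>0$, the constants $100$, $64$ and $36$ given by Propositions \ref{hull} and \ref{invariants} are sharp. They are attained by $z^2=y^5+x_0^{10}+x_1^{10}$, by $z^2=x_0^8+x_1^8+x_2^8$ and by $z^3=x_0^6+x_1^6+x_2^6$.
\end{Remark}

\section{Construction of an invariant fibration}

In this section $X$ is a threefold of general type, $G\subset\Bir(X)$ is abelian, and $Y$ is the quotient of the canonical model by $G$.

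\subsection{The case $q(Y)>0$}

\begin{Proposition}\label{irregular}
If $q(Y)>0$ and $h^0(2K_X)>0$, then $|G|\le288\vol(X)$.
\end{Proposition}

\begin{proof}
For $\eta\in\Pic^0(Y)$, the higher cohomology of $2K+\eta$ vanishes on the canonical model. So the dimension of each eigenspace of $H^0(2K+\eta)$ is an Euler characteristic on $Y$, and is independent of $\eta$. We obtain uncountably many $G$-invariant effective divisors numerically equivalent to $2K$. One of them has a component through a very general point, and the stabilizer of this component acts faithfully on it. The same argument applies to surfaces.

Consider first an abelian group $H$ acting on a minimal surface of general type with irregular quotient, and put $v=K^2\ge2$. Let $C$ be the component just found, $g$ its geometric genus and $m$ the size of its orbit. Then $mKC\le2v$, so $m\le v$. By the Hodge index theorem $C^2\le4v/m^2$. Hence
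$$|H|\le m(4g+4)\le m(2KC+2C^2+8)\le4v+8\Big(\frac vm+m\Big)\le12v+8\le16v .$$

Now let $X$ be minimal, let $T$ be the component and let $m$ be the size of its orbit, so that $mK_X^2T\le2K_X^3$. If the map from $T$ to the Albanese variety of $Y$ is not constant, the quotient of $T$ by its stabilizer is irregular. By \eqref{adj},
$$|G|\le16m\vol(T)\le16\cdot9\cdot mK_X^2T\le288K_X^3 .$$
Otherwise $T$ is a general fibre of a morphism from $X$ to a curve. Then $\vol(T)=K_X^2T$, and \eqref{hundred} gives $|G|\le200K_X^3$.
\end{proof}

\subsection{The case $q(Y)=0$}

\begin{Proposition}\label{pencil}
For every rational $\varepsilon>0$ there is a number $N$ with the following property. If $q(Y)=0$ and $|G|\ge\max\{N,\vol(X)\}$, then a smooth model of $X$ has a $G$-equivariant surjective morphism to $\PP^1$ whose fibres $\Phi$ satisfy $\Phi\preceq\varepsilon K_X$.
\end{Proposition}

\begin{proof}
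In this proof, ``bounded'' means bounded by an absolute constant. By \cite[Theorem 1.4]{HMX}, there is an absolute constant $m$ such that the $G$-invariant sections of $mK_X$ map $Y$ birationally onto a threefold $Z\subset\PP^s$. Take $X$ smooth, and such that the moving part $|A|$ of this system is base point free. By \eqref{bezout}, $\deg Z=A^3/|G|\le m^3$. In particular $s$ is bounded.

Let $\Gamma$ be the closure of the branch divisor of $\CC(X)/\CC(Z)$ on the smooth locus of $Z$. Let $T$ be a general member of the moving part, and let $C$ be its intersection with a second one. By \eqref{adj}, $\vol(T)\le m(m+1)^2|G|$. Since $C\preceq mK_T$, adjunction on the minimal model of $T$ gives $2g(C)-2\le m(m+1)\vol(T)$. On the other hand, $2g(C)-2\ge|G|(\frac12\deg\Gamma-2)$ by the Hurwitz formula. So $\deg\Gamma$ is bounded.

The pairs $(Z,\Gamma)$ therefore lie in a bounded family. Put $U=Z\setminus(\Gamma\cup\operatorname{Sing}Z)$. After stratifying the family we have simultaneous log resolutions $\widetilde Z\supset U$, of finitely many topological types. So $r=b_1(U)$ and the torsion of $H_1(U,\mathbb{Z})$ are bounded. Since $q(\widetilde Z)=0$, we have $H^1(U,\mathbb{Z})=\OO(U)^*/\CC^*$. This group has a basis $u_1,\dots,u_r$ whose divisors on $\widetilde Z$ have bounded coefficients. Now $Z\setminus U$ lies in a hypersurface section of bounded degree. So, assuming as we may that $X$ dominates $\widetilde Z$, there are a bounded integer $m'$ and a divisor $D\in|m'A|$ with
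$$D\pm\operatorname{div}u_i\ge0\qquad\text{for all }i.$$

By purity, $\CC(X)$ is the function field of an \'etale $G$-cover of $U$. The characters of $G$ that are trivial on the torsion of $H_1(U,\mathbb{Z})$ form a subgroup of bounded index, which embeds in $H^1(U,\mathbb{Z})\otimes\mathbb{Q}/\mathbb{Z}=(\mathbb{Q}/\mathbb{Z})^r$. If $N$ is large, the pigeonhole principle gives a non-trivial character $(\alpha_1,\dots,\alpha_r)$ with $\sum|\alpha_i|\le\varepsilon/mm'$. Then $\varphi=\prod u_i^{\alpha_i}$ is a rational function on $X$ on which $G$ acts by this character. It is not constant, and its polar divisor is at most $(\sum|\alpha_i|)D\preceq\varepsilon K_X$. An equivariant resolution of $\varphi$ is the required morphism.
\end{proof}

\section{The two exceptional fibres}

\subsection{Fibres with $K^2=2$ and $p_g=3$}

\begin{Proposition}\label{double}
Let $f$ and $G$ be as in Proposition \ref{invariants}(2), with general fibre of type $(K^2,p_g)=(2,3)$. Then $|G|\le301\vol(K_f)$.
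\end{Proposition}

\begin{proof}
Let $x_0,x_1,x_2\in H^0(K_f)$ be eigensections that generate $E_1$ generically. Let $\mathbb{T}$ be the torus with coordinates $t,x_1/x_0,x_2/x_0$. Then $X$ is birational to a double cover $z^2=\Psi(t,x)$ of $\mathbb{T}$. Here $\Psi$ is a square-free Laurent polynomial in $t$ and an octic form in $x$. We may assume that $X$ maps to a compactification of $\mathbb{T}$.

The group $G$ acts on $\mathbb{T}$ by translations, with kernel of order at most $2$, and it preserves the branch divisor. So $\psi=\Psi/x_0^8$ is an eigenfunction. Its set $\mathcal{A}$ of exponents lies in a coset of a sublattice of $\mathbb{Z}^3$ of index at least $|G|/2$. The convex hull $\Delta$ of $\mathcal{A}$ is three-dimensional, since $\CC^*$ cannot act birationally on $X$.

Let $\Omega$ be the invariant $3$-form of $\mathbb{T}$ and let $\partial_1,\partial_2,\partial_3$ be its invariant vector fields. Let $L$ be the span of $\psi$, the $\partial_a\psi$ and the $\partial_a\partial_b\psi$. For $\theta\in L$, consider the form $\xi_\theta=(\theta/\psi)\Omega^2$ on $X$.

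\emph{Step 1. Along every prime divisor $P\subset X$ we have $\ord_P\xi_\theta\ge-2$, and $\ord_P\xi_\theta\ge0$ if the image of $P$ meets $\mathbb{T}$.}

For any function $g$ we have $(\partial_ag/g)\Omega=\pm\dlog g\wedge\beta$, where $\beta$ is the wedge product of the logarithmic differentials of two coordinates. The form $\xi_\theta$ is a linear combination of products of two forms, each of which is either $\Omega$ or of this kind, with $g=\psi$ or $g=\partial_b\psi$. This gives the first assertion. If $P$ maps onto a divisor of $\mathbb{T}$, then $\Omega/\sqrt\psi$ is regular along $P$. If $P$ is contracted inside $\mathbb{T}$, then $\beta$ restricts to zero on $P$, so $\dlog g\wedge\beta$ is regular along $P$. This gives the second.

We use $dt/t$ to identify $K_f$ with $K_X+f^*(0)+f^*(\infty)$. Along a divisor outside $\mathbb{T}$, either $t$ has a zero or a pole, or some $x_i$ vanishes. So by Step 1 the products $(x_0x_1x_2)^2\xi_\theta$ are sections of $8K_f$.

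\emph{Step 2. If $|\mathcal{A}|\ge5$, then $|G|\le256\vol(K_f)$.}

The dimension of $L$ is the number of conditions that $\mathcal{A}$ imposes on polynomials of degree at most $2$, so it is at least $5$. The map $(\partial_a\psi/\psi)_a$ from $\mathbb{T}$ to $\CC^3$ is dominant. Indeed, by passing to initial forms and by induction on the dimension, the closure of its image contains the affine span of every facet of $\Delta$, and it is irreducible. So $L$ maps $X/G$ onto a threefold of degree at least $2$. By \eqref{bezout}, $2|G|\le8^3\vol(K_f)$.

\emph{Step 3. The volume when $|\mathcal{A}|=4$.}

Write exponents as $(j,m)$, for the monomial $t^jx^m$ of $\Psi$. Thus $m$ lies in the triangle $\mathcal{T}=\{m_i\ge0,\ \sum m_i=8\}$. Let $\mathcal{T}_0\subset\mathcal{T}$ be the triangle $\{m_i\ge2\}$, and let $\mathcal{N}\subset\mathcal{T}$ be the projection of the tetrahedron $\Delta$. The general fibre has Du Val singularities, so the pair $(\PP^2,\frac12\{\Psi=0\})$ is klt for general $t$. Testing this on monomial valuations shows that $\mathcal{T}_0$ lies in the interior of $\mathcal{N}$.

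Let $h(m)$ be the length of the segment of $\Delta$ over $m\in\mathcal{N}$, and let $\bar h$ be the mean of $h$ on $\mathcal{T}_0$. We claim that
\begin{equation}\label{mean}
\vol(K_f)\ge3\bar h .
\end{equation}
Let $k$ be even and let $(j,m)$ be a lattice point of $\frac k2\Delta$ with $m\in\frac k2\mathcal{T}_0$. We show that $\omega=t^jx^m\Omega^k/z^k$ is a section of $kK_f$.

The four terms of $\psi$ lie in $L$; let $\xi_1,\dots,\xi_4$ be the corresponding forms. A power of $\omega$ is a product of the $\xi_l$. By Step 1, it remains to check that $\omega$ is regular along each divisor $P$ outside $\mathbb{T}$ on which $t$ is a unit. We have $\omega=t^j\prod\omega_i^{m_i-k}$, where $\omega_i=x_ix_0x_1x_2\Omega/z$. The exponent of $\omega_i^2$ is a vertex of $\mathcal{T}_0$, so it is the projection of an interior point of $\Delta$. Hence $2\ord_P\omega_i$ is a mean of the $\ord_P\xi_l$ with positive weights. These orders are at least $-2$, and they are not all equal because $P$ is outside $\mathbb{T}$. So $\ord_P\omega_i\ge0$, as required.

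Since $\mathcal{T}_0$ has area $2$, we have found $\frac14\bar hk^3+o(k^3)$ independent sections, all invariant under $z\mapsto-z$. Multiplying by a fixed anti-invariant section gives asymptotically as many anti-invariant ones. This proves \eqref{mean}.

\emph{Step 4. The estimate when $|\mathcal{A}|=4$.}

Let $A\le64$ be twice the area of $\mathcal{N}$, and let $\tau=h(m^*)$ be the maximum of $h$. The region under the graph of $h$ is a pyramid over $\mathcal{N}$. So $\Delta$ has normalized volume $\tau A$, and $|G|\le2\tau A$.

After permuting the variables, an edge of $\mathcal{N}$ has equation $\ell(m)=am_1+bm_2-o=0$, with $a\ge b\ge0$ coprime and $\ell\ge0$ on $\mathcal{N}$. Here $a\le8$, since the edge joins two lattice points of $\mathcal{T}$. The minimum of $\ell$ on $\mathcal{T}_0$ is the positive integer $\mu=2a+2b-o$, and its maximum on $\mathcal{T}$ is $6a-2b+\mu$. By concavity, $h\ge\lambda\tau$ on $\mathcal{T}_0$, where $\lambda$ is the minimum of $1/(6a-2b+1)$ over the edges.

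Since $(8,0,0)=3(4,2,2)-2(2,3,3)$, we have $\mathcal{T}\subset3\mathcal{T}_0-2\mathcal{T}_0$. So some point of $\mathcal{T}_0$ has the form $\frac13m^*+\frac23m'$ with $m'\in\mathcal{T}_0$, and there $h-\lambda\tau\ge\frac13(1-\lambda)\tau$. The mean of a non-negative concave function on a triangle is at least a third of its maximum. Thus \eqref{mean} gives
$$\vol(K_f)\ge\tfrac13(1+8\lambda)\tau,\qquad\text{and so}\qquad|G|\le\frac{6A}{1+8\lambda}\vol(K_f).$$
If $a\le5$ for every edge, then $\lambda\ge1/29$, and the factor is at most $384\cdot29/37<301$. If some edge has $a\ge6$, then $b\ge1$ and $o\ge ab\ge6$. The triangle spanned by this edge and the corner $(8,0,0)$ lies outside the interior of $\mathcal{N}$, so $A\le64-o\le58$. As $\lambda\ge1/47$ always, the factor is then at most $348\cdot47/55<298$.
\end{proof}

\subsection{Fibres with $K^2=1$ and $p_g=2$}

The fibrations in the next statement turn out to be of the kind studied by S. Coughlan and R. Pignatelli \cite{CP}. We give a direct proof of what we need.

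\begin{Proposition}\label{noether}
Let $X$ be a Gorenstein minimal threefold of general type. Suppose that a smooth model has a fibration over $\PP^1$ whose general fibre $F$ has $(K^2,p_g)=(1,2)$ and satisfies $F\preceq\varepsilon K$ with $\varepsilon<1$. Then $X$ lies on the Noether line.
\end{Proposition}

\begin{proof}
Let $F,F'$ also denote general members of the pencil on $X$. After flops, we may assume that $F$ is nef over the canonical model. We have $K_XFF'\le\varepsilon K_X^2F\le\varepsilon\vol(F)<1$. The left side is a non-negative integer, so it is zero.

Suppose $F\cap F'\ne\emptyset$. This intersection consists of $K_X$-trivial curves, so $F^3\ge0$. But $F^3<0$ by the Hodge index theorem on a resolution of $F$. Hence the pencil is a morphism $f\colon X\to\PP^1$.

Let $F_0$ be any fibre of the relative canonical model of $f$. It is Cohen--Macaulay, and its canonical divisor is ample and Cartier with square $1$. So $F_0$ and all its canonical curves are integral. The fibre of $E_j$ injects into $H^0(jK_{F_0})$. Let $x_0,x_1$ be a basis of the fibre of $E_1$. They are algebraically independent, so $\mathcal{L}=E_2/\Sym^2E_1$ is a line bundle. Let $y$ lift a generator of its fibre.

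Consider a relation $\ell y=c$ on $F_0$, with $\ell\ne0$ linear and $c$ cubic in $x_0,x_1$. Then $c$ vanishes on the integral curve $\ell=0$, where no linear form independent of $\ell$ vanishes identically. So $\ell$ divides $c$, contrary to the choice of $y$. Since $E_3$ has rank $6$, it follows that $E_3/\Sym^3E_1\cong E_1\otimes\mathcal{L}$.

Put $s=\deg E_1$. We have $R^1f_*\omega_X=0$ and $R^2f_*\omega_X=\omega_{\PP^1}$ \cite{Kol}, and Riemann--Roch gives
$$\deg E_j=\tfrac1{12}j(j-1)(2j-1)K_f^3+(2j-1)s\qquad(j\ge2).$$
For $j=2$ we get $\deg\mathcal{L}=\frac12K_f^3$. For $j=3$ we get $\frac52K_f^3+5s=7s+K_f^3$, that is, $K_f^3=\frac43s$. Since $p_g(X)\ge s-2$,
$$K_X^3=K_f^3-6\le\tfrac43p_g(X)-\tfrac{10}3 .$$
The opposite inequality holds for all Gorenstein minimal threefolds of general type \cite{CC}.
\end{proof}

\section{Proof of Theorem \ref{structure}}

Put $\varepsilon=1/1000$, and let $c_0$ be the number $N$ of Proposition \ref{pencil}. Let $X$ and $G$ be as in Theorem \ref{structure}. If $X$ is Gorenstein, then $\chi(\omega_X)>0$ by \cite{Miy}. So $h^0(2K_X)>0$ under either hypothesis, and $q(Y)=0$ by Proposition \ref{irregular}.

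Replace $X$ by the smooth model of Proposition \ref{pencil}, and let $f\colon X\to B$ be the Stein factorization of the morphism given there. Let $F$ be its general fibre, $b$ the genus of $B$, and $\overline G$ the image of $G$ in $\operatorname{Aut}(B)$. By \eqref{hundred},
$$|G|\le100\,|\overline G|\vol(F).$$

If $b\ge2$, then $|\overline G|\le4b+4\le12(b-1)$, while $\vol(X)\ge6(b-1)\vol(F)$ by \eqref{fib}. This gives $|G|\le200\vol(X)$, contrary to the hypothesis. So $b\le1$.

Applying \eqref{fib} with $a=1/\varepsilon$, we find $3\vol(F)\le\varepsilon(2+2\varepsilon)^3\vol(X)$. Hence $|\overline G|\ge10$. An abelian group of this order acts on an elliptic curve by translations, so $b=1$ would give $q(Y)>0$. Therefore $B=\PP^1$, and $\overline G$ is a cyclic group of rotations. Since $F\preceq\varepsilon K_X$,
$$\vol(K_f)\le(1+2\varepsilon)^3\vol(X)<\tfrac{303}{301}\vol(X),\qquad\text{so}\qquad|G|>301\vol(K_f).$$

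We claim that $p_g(F)>0$. This is clear if $p_g(X)>0$. If $p_g(F)=0$, then $q(F)=0$, and $\chi(\omega_X)=-1$ by \cite{Kol}; this is impossible in the Gorenstein case.

Propositions \ref{hull}, \ref{invariants} and \ref{double} now show that $F$ has $(K^2,p_g)=(1,2)$. By Proposition \ref{invariants} and \eqref{fib},
$$|G|\le1000\vol(K_f)\le1000\vol(X)+6000 .$$
This proves (1), and (2) follows from Proposition \ref{noether}. \qed

\end{document}
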